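\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\HH{\mathcal{H}}
\def\bl{\overline{\lambda}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}

\title{From a $1/12$ identity to smooth fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a degeneration of Calabi--Yau manifolds of dimension $n\geq 3$ with smooth total space, whose central fibre has isolated terminal singularities. Eriksson and Freixas i Montplet conjectured that its genus one BCOV coefficient has the sign $(-1)^{n+1}$, and hence that it has no birational smooth filling. We settle both assertions. The first is false for all large $n$, and its local form is false for all $n\geq 7$. The second is true for all $n\geq 3$, even for canonical singularities.
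\end{abstract}

\maketitle

\section{Pre-introduction}

In~\cite{ef}, Eriksson and Freixas i Montplet approach Friedman's smooth filling problem through the genus one amplitude of the $B$-model. Along a degeneration of Calabi--Yau $n$-folds this amplitude grows logarithmically, with a rational coefficient $\kappa$. If the degeneration has a birational smooth filling, then $\kappa=0$. Their Conjecture~A says that isolated terminal singularities force $(-1)^{n+1}\kappa>0$, and therefore exclude such a filling.

We show that the inequality fails, already for hypersurfaces of degree $n+2$ in $\PP^{n+1}$ with one singular point (Theorem~\ref{th1}). We also show that the filling never exists (Theorem~\ref{th2}).

The counterexample uses an identity that resembles the $1/12$ axiom of Losev and Shadrin~\cite{ls}: Dehn twists on a torus turn a one-loop term into $1/12$ of a plain supertrace. A supertrace is negative as soon as odd states outnumber even ones. We isolate such a term in $\kappa$, using a germ of the kind that Becerra, Katzarkov, and Lupercio found for Hertling's conjecture~\cite{bkl}. The term is very small. The main difficulty is to make the positive part of $\kappa$ still smaller, while the singularity stays terminal and fits on a Calabi--Yau hypersurface.

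The second theorem needs an invariant in which even and odd states of different degrees do not cancel. We take Batyrev's stringy $E$-function and look at its part of highest degree.

\section{Introduction}

\subsection{Degenerations and fillings}

By a \emph{degeneration} we mean a flat projective morphism $X\to\D$ from a complex manifold to a disc, such that the fibres $X_t$, $t\neq 0$, are smooth connected $n$-folds with trivial canonical bundle. Thus the total space is always smooth. We shrink the disc whenever it is convenient.

A \emph{birational smooth filling} consists of an integer $b\geq 1$ and a proper holomorphic submersion $X'\to\D$ with the following properties. The fibre $X'_0$ is K\"ahler. For $s\neq 0$, the fibre $X'_s$ has trivial canonical bundle and is bimeromorphic to $X_{s^b}$. We ask for no compatibility between these bimeromorphic maps. In particular, a smooth K\"ahler extension of the family after a finite base change is such a filling.

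\subsection{The BCOV coefficient}

The genus one amplitude of~\cite{bcov} was turned into an invariant $\tau_{BCOV}$ of Calabi--Yau manifolds in~\cite{fly,efm}. The coefficient $\kappa$ is defined by
\begin{equation}
\log\tau_{BCOV}(X_t)=\kappa\log|t|^2+o(\log|t|).
\end{equation}

Let $f\colon(\C^m,0)\to(\C,0)$ be a germ with an isolated critical point. Denote by $\mu=\mu(f)$ its Milnor number and by $\lambda_1\leq\dots\leq\lambda_\mu$ its spectral numbers, taken in $(0,m)$. Put
\begin{equation}
V(f)=\frac{1}{\mu}\sum_i\left(\lambda_i-\frac m2\right)^2,\qquad
\beta(f)=\frac{1}{\mu}\sum_i B_2(\{\lambda_i\}),
\end{equation}
where $B_2(x)=x^2-x+1/6$ and $\{x\}$ is the fractional part of $x$.

We use the following result of~\cite[Section~1.1]{ef}. If $X_0$ has only isolated canonical singularities, then $\kappa$ is the sum of the numbers $\kappa^{loc}(f)$ over the germs $f$ of $X\to\D$ at the singular points, and
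\begin{equation}\label{ef-formula}
(-1)^{n+1}\frac{\kappa^{loc}(f)}{\mu(f)}=\frac{n-1}{24}-\frac12V(f)+\frac12\beta(f).
\end{equation}
This formula defines $\kappa^{loc}$ for every germ in $m=n+1$ variables.

\subsection{The conjecture}

\begin{conjecture}[{\cite[Conjecture A]{ef}}]
Let $n\geq 3$. Suppose that $X_0$ is singular and has only isolated terminal singularities. Then $(-1)^{n+1}\kappa>0$. Consequently, there is no birational smooth filling.
\end{conjecture}

By its local form we mean the inequality $(-1)^{n+1}\kappa^{loc}(f)>0$ for a single terminal germ.

The filling problem goes back to Friedman~\cite{f}. Finite monodromy does not guarantee a filling, see~\cite{vo,cvs}. Ordinary double points were treated by Voisin~\cite{vo} and by Lunardon and Nicaise (see the account in~\cite{ef}). Wang~\cite{w} treated threefolds, without allowing a change of birational model. In~\cite{ef} the conjecture is proved for ADE singularities, for terminal Brieskorn--Pham singularities, and for germs with $\lambda_1>3/2$ that satisfy Hertling's variance inequality, among other special cases.

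Hertling's inequality was recently disproved by Becerra, Katzarkov, and Lupercio, and by Ma, see~\cite{bkl}. This does not by itself decide the conjecture above. The germ of~\cite{bkl} has $\lambda_1=4/7$, so it is not even log canonical.

\subsection{The $1/12$ axiom}

In~\cite{ls}, the amplitudes of a degenerating theory are carried by long tubes. A relation among Dehn twists on a punctured torus then leads to the axiom
\begin{equation}
\str(G_-\circ a\cdot)=\frac1{12}\str\left(G_-(a)\cdot\right),
\end{equation}
which controls genus one. There is an analogue in our setting: the one-loop term is a trace of $B_2$, the Dehn twists act on pairs of boundary conditions, and the result is Lemma~\ref{twelve}. The space of states in that lemma is the one of Vafa's Landau--Ginzburg orbifolds~\cite{va}.

\section{Construction}

\subsection{Spectrum}\label{spectrum}

Put $\Sp(f)=\sum_i t^{\lambda_i}$. We need the following known facts; see~\cite{st} where no other reference is given.
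\begin{enumerate}
\item The spectrum is symmetric about $m/2$. The numbers $e^{-2\pi i\lambda_j}$ are the eigenvalues of the monodromy. The number of spectral numbers in $(m-1-p,m-p]$ is the dimension of $\Gr_F^p$ of the vanishing cohomology.
\item For germs in disjoint sets of variables, $\Sp(f+g)=\Sp(f)\Sp(g)$. The spectral numbers of $z^a$ are $1/a,\dots,(a-1)/a$.
\item If $f$ is weighted homogeneous of degree $1$ with weights $q_i$, then $\lambda_1=\sum q_i$ and $V(f)=(m-2\sum q_i)/12$ \cite{h}. Terms of higher weight do not change the spectrum.
\item The log canonical threshold of $f$ is $\min(1,\lambda_1)$. If $f$ has multiplicity $r$, then $\lambda_1\leq m/r$. See~\cite{mp}.
\item Let $W$ be a form of degree $d$ in four variables such that the surface $W=0$ in $\PP^3$ has exactly one singular point, with local equation $g$. Let $P$ be a form of degree $N>d$ that does not vanish at this point. Then $W+P$ has an isolated critical point, and
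\begin{equation}\label{yomdin}
\Sp(W+P)=\Sp(x^d+y^d+z^d+w^d)+\sum_{\lambda}\left(S_N(\lambda)-S_d(\lambda)\right).
\end{equation}
Here $\lambda$ runs over the spectrum of $g$, and
\begin{equation}
S_q(\lambda)=\sum_{j=0}^{q-1}t^{\lambda+(j+\varphi)/q},\qquad \varphi=1-\{d\lambda\}.
\end{equation}
This is the formula of Steenbrink and Saito~\cite{sa}, in the form given in~\cite[Lemma~2.1]{bkl}.
\end{enumerate}

\subsection{Some notations}

For a germ in $m$ variables we put
\begin{equation}
\bl(f)=\frac m2-6V(f).
\end{equation}
By~(1) and~(2), $\bl$ is additive for sums in disjoint variables. By~(3), it is the sum of the weights for a weighted homogeneous germ. Equation~\eqref{ef-formula} becomes
\begin{equation}\label{kappa}
(-1)^{n+1}\kappa^{loc}(f)=\frac{\mu(f)}{12}\left(\bl(f)-1+6\beta(f)\right).
\end{equation}

\subsection{The $1/12$ identity}

Let $g$ be a weighted homogeneous polynomial on $\C^m$ with an isolated critical point, and let $h$ be a diagonal symmetry of $g$ of order $L$. Denote by $U_i$ the fixed subspace of $h^i$. Put
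\begin{equation}
\HH_i=H^*\left(U_i,\,U_i\cap g^{-1}(1);\C\right),\qquad
\HH=\bigoplus_{i=0}^{L-1}\HH_i^{\,h}.
\end{equation}
We give a class of degree $k$ the parity of $k+m$. Then $\HH_0$ is the vanishing cohomology of $g$, and it is even. We write $\tr B_2(h)$ for the sum of $B_2(\{x\})$ over the eigenvalues $e^{2\pi ix}$ of $h$ on $\HH_0$.

\begin{lemma}\label{twelve}
We have
\begin{equation}
\frac12\tr B_2(h)=\frac1{12}\cdot\frac1L\,\str\left(\mathrm{Id}_{\HH}\right).
\end{equation}
\end{lemma}

Consider the torus amplitude $Z(i,j)=\str(h^j|\HH_i)$. The Lefschetz number of an automorphism of finite order is the Euler characteristic of its fixed locus. Hence
\begin{equation}\label{torus}
Z(i,j)=(-1)^m\chi\left(U_i\cap U_j,\,U_i\cap U_j\cap g^{-1}(1)\right).
\end{equation}
So $Z$ is invariant under the Dehn twists $(i,j)\mapsto(i+j,j)$ and $(i,j)\mapsto(i,i+j)$. They generate $SL_2(\Z)$, and therefore $Z(i,j)=Z(0,\gcd(i,j))$.

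We compute the mean of $Z$ over all pairs of positive integers in two ways. Since $Z$ is $L$-periodic in both arguments, the mean is
\begin{equation}
\frac1{L^2}\sum_{i,j=0}^{L-1}Z(i,j)=\frac1L\str(\mathrm{Id}_\HH).
\end{equation}
On the other hand, $Z$ is bounded, and the pairs with greatest common divisor $k$ have density $6/(\pi k)^2$. These densities add up to $1$. So the mean is also
\begin{equation}
\frac{6}{\pi^2}\sum_{k\geq1}\frac{\tr(h^k|\HH_0)}{k^2}=6\tr B_2(h).
\end{equation}
Here we use that the traces are real, together with the Fourier series
\begin{equation}\label{fourier}
B_2(\{x\})=\frac1{\pi^2}\sum_{k\geq 1}\frac{\cos 2\pi kx}{k^2}.
\end{equation}
This proves Lemma~\ref{twelve}.

\subsection{A germ with too many odd states}

Let $d=2a+1$ with $a\geq 3$, and put $L=2a(a-1)+1$. Then $L>d$. Consider the loop polynomial
\begin{equation}
g=x^ay+y^{d-2}z+z^{d-1}x.
\end{equation}
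It has an isolated critical point, with $\mu(g)=a(d-2)(d-1)=dL-1$. It is weighted homogeneous of degree $dL$ for the weights
\begin{equation}
(2L-1,\ L+a,\ L-a+1).
\end{equation}
Their sum is $4L$, so $\lambda_1(g)=\bl(g)=4/d$.

The $d$-th power of the geometric monodromy of $g$ is
\begin{equation}
h=\mathrm{diag}(\zeta^{-1},\zeta^{a},\zeta^{1-a}),\qquad \zeta=e^{2\pi i/L}.
\end{equation}
Both $a$ and $a-1$ are prime to $L$, so $U_i=0$ for $0<i<L$. By~\eqref{torus}, $Z(0,0)=dL-1$, and $Z(i,j)=-1$ for the other $L^2-1$ pairs modulo $L$. Therefore
\begin{equation}\label{odd}
\str(\mathrm{Id}_\HH)=d-L<0.
\end{equation}

Now put
\begin{equation}
W=w^ax^ay+wy^{d-2}z+z^{d-1}x+c_1x^d+c_2y^d
\end{equation}
with general $c_1$ and $c_2$. By Bertini's theorem, the surface $W=0$ is smooth away from the line $x=y=0$. On this line $\partial W/\partial x=z^{d-1}$. So the only singular point is $[0:0:0:1]$. The local equation there is $g+c_1x^d+c_2y^d$. The last two terms have weighted degree greater than $dL$, so this germ has the spectrum of $g$.

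For $N>d$, we denote by $f_{d,N}$ any germ $W+P$, where $P$ is a form of degree $N$ with $P(0,0,0,1)\neq0$.

\begin{lemma}\label{tube}
We have $\lambda_1(f_{d,N})\geq 4/d$ and $\bl(f_{d,N})=4/d-\varepsilon_{d,N}$, where
\begin{equation}\label{epsilon}
\varepsilon_{d,N}=\frac{(1/d-1/N)(1-d/L)}{(d-1)^4+(N-d)(dL-1)}>0.
\end{equation}
\end{lemma}

The germ of~\cite{bkl} is the case $d=7$, $N=8$, and the lemma also follows from their Theorem~2.2 and Equation~(3.1). We include the derivation.

All exponents on the right hand side of~\eqref{yomdin} are at least $4/d$. This gives the first statement. Setting $t=1$, we see that $\mu(f_{d,N})$ is the denominator in~\eqref{epsilon}.

The product $\mu\bl$ is the sum of $2-6(\nu-2)^2$ over all spectral numbers $\nu$. Put $\sigma=\lambda-3/2$. The sum of this function over the exponents of $S_q(\lambda)$ is
\begin{equation}
q\left(\frac32-6\sigma^2\right)-12\sigma\left(\varphi-\frac12\right)-\frac{6B_2(\varphi)}{q}.
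\end{equation}
The middle term does not depend on $q$, and $B_2(\varphi)=B_2(\{d\lambda\})$. Hence
\begin{multline}
\mu(f_{d,N})\,\bl(f_{d,N})=(d-1)^4\cdot\frac4d+(N-d)\mu(g)\bl(g)\\
+6\left(\frac1d-\frac1N\right)\tr B_2(h).
\end{multline}
The first two terms add up to $\mu(f_{d,N})\cdot 4/d$. By Lemma~\ref{twelve} and~\eqref{odd}, we have $6\tr B_2(h)=d/L-1$. This proves Lemma~\ref{tube}.

\subsection{Adding powers}

Let $f$ be a polynomial germ with an isolated critical point. We add new variables and consider
\begin{equation}\label{powers}
\tilde f=f+z_1^{a_1}+\dots+z_r^{a_r},\qquad a_l\geq 2,\quad r\geq 2.
\end{equation}

\begin{lemma}\label{terminal}
Suppose that the log canonical threshold of $f$ is at least $\gamma$, and that
\begin{equation}
\psi(j):=\gamma j+\sum_l\left\lceil\frac j{a_l}\right\rceil-j>1
\end{equation}
for all integers $j\geq 1$. Then the singularity $\tilde f=0$ is terminal.
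\end{lemma}

Consider jets modulo $t^j$. Let $C_j$ be the set of those that pass through the origin and satisfy $\tilde f\equiv 0$. By~\cite{emy}, the minimal log discrepancy of the hypersurface at the origin is at least $2$, provided that $C_j$ has codimension at least $j+2$ in the space of all jets for every $j\geq1$. For an isolated singularity this means terminality.

We split $C_j$ according to the value of $i=\min(j,\min_l a_l\ord z_l)\geq 1$. For a given $i$ we have $\ord f\geq i$. By~\cite{mu}, this is a condition of codimension at least $\gamma i$ on the old variables. We also have $\ord z_l\geq\lceil i/a_l\rceil$ for all $l$.

If $i<j$, then some $z_l$ has order exactly $i/a_l$. The equation $\tilde f\equiv0$ expresses $z_l^{a_l}$ through the other coordinates. This determines the first $j-i$ coefficients of $t^{-i/a_l}z_l$ up to a root of unity. So in all cases the codimension is at least $\psi(i)+j>j+1$. This proves Lemma~\ref{terminal}.

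\begin{lemma}\label{bernoulli}
Suppose that every exponent in~\eqref{powers} occurs at least $k$ times. Let $a_{min}$ be the smallest exponent, and let $\Lambda$ be their least common multiple. Then
\begin{equation}
6|\beta(\tilde f)|\leq\Lambda^{-2}+(a_{min}-1)^{-k}.
\end{equation}
\end{lemma}

Let $\tau_j$ be the mean of $e^{2\pi ij\lambda}$ over the spectrum. It is multiplicative for sums in disjoint variables, and $|\tau_j|\leq 1$. For $z^{a_l}$ with $a_l\nmid j$, it equals $-1/(a_l-1)$. So $|\tau_j(\tilde f)|\leq(a_{min}-1)^{-k}$ unless $\Lambda$ divides $j$. By~\eqref{fourier}, $\beta=\pi^{-2}\sum_{j\geq1}\mathrm{Re}\,\tau_j/j^2$. This proves Lemma~\ref{bernoulli}.

\section{Sign of the coefficient}

\subsection{Theorem}

\begin{theorem}\label{th1}
\textup{(a)} For every $n\geq 7$ there is an isolated terminal hypersurface singularity of dimension $n$ with $(-1)^{n+1}\kappa^{loc}<0$.

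\textup{(b)} For every sufficiently large $n$ there is a degeneration of hypersurfaces of degree $n+2$ in $\PP^{n+1}$, with smooth total space, such that $X_0$ has exactly one singular point, this point is terminal, and $(-1)^{n+1}\kappa<0$.
\end{theorem}

Part~(b) disproves the conjectured inequality. We do not determine the first dimension in which it fails. In particular, we make no claim about the sign for $3\leq n\leq 6$.

\subsection{The simplest case}

The simplest case is part~(a). The germ is
\begin{equation}\label{local-example}
\tilde f=f_{7,8}+p^3+pq^7+z_1^M+\dots+z_k^M,
\end{equation}
where $k=n-5$ and $M=200000\,k$. We check it in Section~\ref{simplest-1}. Part~(b) is proved in Section~\ref{general}.

\section{Smooth fillings}

\subsection{Theorem}

\begin{theorem}\label{th2}
Let $X\to\D$ be a degeneration of Calabi--Yau manifolds of dimension $n\geq 3$, with smooth total space. Suppose that $X_0$ is singular and has only isolated canonical singularities. Then there is no birational smooth filling.
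\end{theorem}

The bound on $n$ is needed, since rational double points of surfaces have simultaneous resolutions. Some restriction on the singularities is needed too. The family
\begin{equation}
x_1^{n+2}+\dots+x_{n+1}^{n+2}=t\,x_0^{n+2}
\end{equation}
has a smooth total space, and its central fibre has one singular point. It becomes trivial over the punctured disc after the substitution $t=s^{n+2}$.

\subsection{The simplest case}

The simplest case of Theorem~\ref{th2} is the one where the Hessian of the local equation has rank at least two at every singular point. It includes all ADE singularities. We treat it in Section~\ref{simplest-2}, and the general case in Section~\ref{general-2}.

\section{Strategy of proofs}

For Theorem~\ref{th1} we use~\eqref{kappa}. We add weighted homogeneous terms to $f_{d,N}$ until $4/d$ plus the sum of the new weights exceeds $1$ by less than $\varepsilon_{d,N}$. Then $\bl<1$, while $\beta$ is negligible by Lemma~\ref{bernoulli}.

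For a germ this is easy, since the degrees are unrestricted. On a Calabi--Yau hypersurface all degrees are at most $N=n+2$, and $\varepsilon_{d,N}$ is of order $N^{-6}$. There we use exponents $N-\delta$, with $\delta$ distributed almost geometrically. This one choice gives both the required precision and terminality.

For Theorem~\ref{th2} we show that a filling makes the stringy $E$-function of $X_0$ equal to the Hodge polynomial of $X_t$. The leading terms of this equality force the vanishing cohomology to lie in the middle Hodge level, and the smallest log discrepancy to be $n/2$. These two conditions are compatible only for surfaces.

\section{The simplest case of Theorem 1}\label{simplest-1}

Consider the germ~\eqref{local-example}. It has $4+2+k=n+1$ variables, and $k\geq 2$.

The polynomial $p^3+pq^7$ has weights $1/3$ and $2/21$, with sum $3/7$. By Lemma~\ref{tube}, the germ $f_{7,8}+p^3+pq^7$ has $\lambda_1\geq 1$. So we can take $\gamma=1$ in Lemma~\ref{terminal}. Then $\psi(j)=k\lceil j/M\rceil\geq2$, and the singularity is terminal.

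For $d=7$ we have $L=13$, and~\eqref{epsilon} gives
\begin{equation}
\varepsilon_{7,8}=\frac1{56}\cdot\frac6{13}\cdot\frac1{1386}=\frac1{168168}.
\end{equation}
Hence
\begin{equation}
\bl(\tilde f)-1=\frac1{200000}-\frac1{168168}<-9\cdot10^{-7}.
\end{equation}
By Lemma~\ref{bernoulli}, $6|\beta(\tilde f)|\leq 2(M-1)^{-2}<10^{-10}$. So the right hand side of~\eqref{kappa} is negative. This proves part~(a).

\section{The simplest case of Theorem 2}\label{simplest-2}

In this section $n\geq 3$, the fibre $X_0$ has a nonempty finite set $\Sigma$ of singular points, all of them canonical, and $X'$ is a birational smooth filling. The assumption on the Hessians enters only in Section~\ref{rank-two}.

\subsection{Stringy $E$-function}

For a mixed Hodge structure $H$ we put $[H]=\sum h^{p,q}(H)u^pv^q$. For a variety $Y$ we put $E(Y)=\sum(-1)^k[H^k_c(Y)]$.

Take a log resolution of $X_0$ that is an isomorphism outside $\Sigma$. Let $D_j$ be its exceptional divisors, and let $A_j\geq 1$ be their log discrepancies. Denote by $D_J^\circ$ the set of points that lie on $D_j$ exactly for $j\in J$. The stringy $E$-function is
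\begin{equation}\label{stringy}
E_{st}(X_0)=E(X_0\setminus\Sigma)+R,\qquad
R=\sum_{J\neq\emptyset}E(D_J^\circ)\prod_{j\in J}\frac{uv-1}{(uv)^{A_j}-1}.
\end{equation}
We use the theorem of Kontsevich and Batyrev~\cite{b}. The function $E_{st}$ does not depend on the resolution, and it equals $E$ for a smooth variety. It takes the same value on birational projective varieties with canonical singularities and trivial canonical bundle.

By Proposition~\ref{special} of the appendix, $X_0$ and $X'_0$ form such a pair. So do $X_t$ and $X'_s$ for small $t=s^b\neq 0$, because $X'_s$ is K\"ahler and Moishezon. Hodge numbers are constant in the smooth family $X'$. Therefore
\begin{equation}\label{equal}
E_{st}(X_0)=E(X'_0)=E(X'_s)=E(X_t).
\end{equation}

\subsection{The leading term}

\begin{lemma}\label{leading}
We have $\min_jA_j=n/2$. At every point of $\Sigma$, all spectral numbers are greater than $n/2$.
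\end{lemma}

Expand $R$ in powers of $(uv)^{-1}$, and consider its homogeneous part of highest total degree. A nonempty stratum $D_J^\circ$ has dimension $n-|J|$. So its summand in~\eqref{stringy} starts with a positive multiple of $(uv)^{n-\sum_{j\in J}A_j}$. These terms cannot cancel. Thus the leading part of $R$ is
\begin{equation}\label{top}
C\,(uv)^e,\qquad C>0,\quad e=n-\min_jA_j.
\end{equation}

Now we compute $R$ from~\eqref{equal}. Let $\Phi\neq 0$ be the direct sum of the vanishing cohomology groups at the points of $\Sigma$. There is an exact sequence of mixed Hodge structures~\cite{ps}
\begin{equation}\label{sequence}
0\to H^n(X_0)\to H^n_{lim}\to\Phi\to H^{n+1}(X_0)\to H^{n+1}_{lim}\to0,
\end{equation}
and $H^k(X_0)=H^k_{lim}$ for $k\neq n,n+1$. For $k\neq n$, the monodromy on $H^k_{lim}$ is therefore trivial, and $[H^k_{lim}]=[H^k(X_t)]$.

Since the singularities are isolated, $H^{n+1}(X_0)$ coincides with intersection cohomology and is pure of weight $n+1$. So is the image $K$ of $\Phi$ in it. The weights of $H^n(X_0)$ are at most $n$. From~\eqref{stringy} and~\eqref{equal} we get
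\begin{equation}\label{remainder}
R=(-1)^n\left([K]+[H^n(X_t)]-[H^n(X_0)]\right)+|\Sigma|.
\end{equation}

Suppose that $K\neq0$. Then the leading part of~\eqref{remainder} is $(-1)^n[K]$, of degree $n+1$. The degree of~\eqref{top} is even, so $n$ is odd. But then the coefficients of $(-1)^n[K]$ are negative, which contradicts $C>0$. Hence $K=0$.

Now~\eqref{sequence} gives
\begin{equation}
h^{p,n-p}(X_t)=\dim\Gr_F^pH^n(X_0)+\dim\Gr_F^p\Phi.
\end{equation}
So the coefficient of $u^pv^{n-p}$ in $(-1)^nR$ is at least $\dim\Gr^p_F\Phi$. Since $\Phi\neq0$, the leading part of $R$ has degree $n$. Comparing with~\eqref{top}, we find that $n=2e$ and that $\Gr_F^p\Phi=0$ for $p\neq n/2$. By fact~(1) of Section~\ref{spectrum}, all spectral numbers lie in $(n/2,n/2+1]$. This proves Lemma~\ref{leading}.

\subsection{Hessians of rank at least two}\label{rank-two}

Suppose that all Hessians have rank at least two. By the splitting lemma, near each point of $\Sigma$ the fibre $X_0$ is given by
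\begin{equation}
\xi\eta=\phi(y_1,\dots,y_{n-1}).
\end{equation}
Its canonical sheaf is generated by
\begin{equation}
\Omega=y_1\cdots y_{n-1}\cdot\frac{d\xi}{\xi}\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_{n-1}}{y_{n-1}}.
\end{equation}
A wedge product of logarithmic differentials has at most a simple pole along any divisor. Every $y_i$ vanishes on every $D_j$ over this point. Therefore $A_j=1+\ord_{D_j}\Omega\geq n-1$ for all $j$.

Lemma~\ref{leading} now gives $n/2\geq n-1$, which is impossible for $n\geq3$. This proves the simplest case of Theorem~\ref{th2}.

\section{General case of both theorems}\label{general}

\subsection{A distribution of exponents}

We first make some choices that do not depend on $n$.

Let $\mathcal P$ be the set of polynomials $p\in\Q[x]$ of degree at most $7$ such that $p(\delta)\in\{0,1,\dots,2^{\delta+2}\}$ for $\delta=0,\dots,7$. It is finite. Let $\ell_0,\dots,\ell_7$ be the Lagrange basis polynomials for the nodes $0,\dots,7$, and put $\ell_\delta=0$ for $\delta>7$. For an integer $c\geq8$ we define
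\begin{equation}
\theta_\delta=2^{-\delta-1}+\sum_{\nu>c}2^{-\nu-1}\ell_\delta(\nu),\qquad 0\leq\delta\leq c.
\end{equation}
The tails tend to zero as $c$ grows. So we can fix $c$ such that
\begin{enumerate}
\item[(i)] $\theta_\delta>2^{-\delta-2}$ for $0\leq\delta\leq c$;
\item[(ii)] $p(c)<0$ for every $p\in\mathcal P$ with negative leading coefficient.
\end{enumerate}

For a polynomial $p$ of degree at most $7$, Lagrange interpolation gives $\sum_\delta\theta_\delta p(\delta)=\sum_{\nu\geq0}2^{-\nu-1}p(\nu)$. In particular,
\begin{equation}\label{moments}
\sum_{\delta=0}^c\theta_\delta\binom\delta i=1,\qquad 0\leq i\leq7.
\end{equation}

\subsection{Multiplicities}

Put $N=n+2$. From now on $N$ is large, and all implied constants depend only on $c$. We have
\begin{equation}
(N-\delta)\binom\delta i=(N-i)\binom\delta i-(i+1)\binom\delta{i+1}.
\end{equation}
Together with~\eqref{moments}, this gives
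\begin{equation}\label{moments-N}
\sum_\delta\theta_\delta(N-\delta)\binom\delta i=N-2i-1,\qquad 0\leq i\leq6.
\end{equation}

Put $k_\delta=\lfloor\theta_\delta(N-\delta)\rfloor$ for $7\leq\delta\leq c$. Define $k_0,\dots,k_6$ by the equations
\begin{equation}\label{system}
\sum_{\delta=0}^ck_\delta\binom\delta i=
\begin{cases}
N-2i-1,&0\leq i\leq5,\\
N-12,&i=6.
\end{cases}
\end{equation}
This system is triangular with ones on the diagonal, so all $k_\delta$ are integers. The equation with $i=0$ says that $\sum k_\delta=n+1$.

Write $k_\delta=\theta_\delta(N-\delta)+r_\delta$ and $\rho_i=\sum_\delta r_\delta\binom\delta i$. By~\eqref{moments-N} and~\eqref{system}, we have $\rho_0=\dots=\rho_5=0$ and $\rho_6=1$. Since $|r_\delta|<1$ for $\delta\geq7$, triangularity shows that all $r_\delta$, and so all $\rho_i$, are bounded.

Newton's interpolation formula gives, for $0\leq\delta\leq c$,
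\begin{equation}
\frac1{N-\delta}=\sum_{i=0}^c\binom\delta i\frac{i!}{N(N-1)\cdots(N-i)}.
\end{equation}
Therefore
\begin{equation}\label{alpha}
\alpha:=\sum_\delta\frac{k_\delta}{N-\delta}=1+\sum_\delta\frac{r_\delta}{N-\delta}=1+\frac{720}{N^7}+O(N^{-8}).
\end{equation}

We also need the least common multiple $\Lambda$ of $N,N-1,\dots,N-c$. The greatest common divisor of any two of these numbers is at most $c$. Hence
\begin{equation}\label{lcm}
\Lambda\geq C_0N^{c+1}
\end{equation}
for a constant $C_0>0$.

\subsection{The germ and its sign}

Let $d$ be the odd one of the numbers $N-1$ and $N-2$. Put $k'_{N-d}=k_{N-d}-4$, and $k'_\delta=k_\delta$ for all other $\delta$. By~(i), for large $N$ we have
\begin{equation}\label{density}
\frac{k'_\delta}{N-\delta}>2^{-\delta-2},\qquad 0\leq\delta\leq c.
\end{equation}
Consider the germ in $n+1$ variables
\begin{equation}\label{global-germ}
\tilde f=f_{d,N}+\sum_{\delta=0}^c\sum_{l=1}^{k'_\delta}z_{\delta,l}^{N-\delta}.
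\end{equation}

By Lemma~\ref{tube}, $\bl(\tilde f)=\alpha-\varepsilon_{d,N}$. By~\eqref{epsilon}, $\varepsilon_{d,N}=(N-d)N^{-6}+O(N^{-7})$. Lemma~\ref{bernoulli}, together with~\eqref{lcm} and~\eqref{density}, gives $\beta(\tilde f)=O(N^{-2c-2})$. Using~\eqref{alpha}, we obtain
\begin{equation}\label{negative}
\bl(\tilde f)-1+6\beta(\tilde f)=-\frac{N-d}{N^6}+O(N^{-7})<0.
\end{equation}

\subsection{Terminality}

We apply Lemma~\ref{terminal} with $\gamma=4/d$. For $j\geq1$, let $m_\delta$ be the least nonnegative residue of $-j$ modulo $N-\delta$. Then
\begin{equation}
\psi(j)=(\alpha-1)j+\sum_\delta\frac{k'_\delta}{N-\delta}\,m_\delta.
\end{equation}
Suppose that $\psi(j)\leq1$. All terms are nonnegative. So~\eqref{alpha} and~\eqref{density} give
\begin{equation}
j\leq N^7,\qquad m_\delta\leq2^{\delta+2}\quad(0\leq\delta\leq c).
\end{equation}

Let $p$ be the polynomial of degree at most $c$ with $p(\delta)=m_\delta$ for $0\leq\delta\leq c$. It belongs to a finite set that does not depend on $N$, and $c!\,p$ has integer coefficients. For each $\delta$ we have
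\begin{equation}
c!\left(p(N)+j\right)\equiv c!\left(m_\delta+j\right)\equiv0\pmod{N-\delta}.
\end{equation}
Thus the integer $c!(p(N)+j)$ is divisible by $\Lambda$. It is $O(N^c)$, so by~\eqref{lcm} it vanishes for large $N$.

We get $0<-p(N)=j\leq N^7$. Since $p$ lies in a fixed finite set and $N$ is large, $p$ has degree at most $7$ and negative leading coefficient. Then $p\in\mathcal P$, and~(ii) gives $m_c=p(c)<0$. This is a contradiction. So $\psi(j)>1$ for all $j$, and the germ~\eqref{global-germ} is terminal.

\subsection{Proof of Theorem 1}

It remains to put this germ on a hypersurface. We regard its $n+1$ variables, together with a new variable $x_0$, as homogeneous coordinates on $\PP^{n+1}$. Consider the linear system of degree $N$ spanned by $x_0^{N-d}W$, by the monomials $x_0^\delta z_{\delta,l}^{N-\delta}$, and by the $N$-th powers of all coordinates except $x_0$. Its only base point is $o=[1:0:\dots:0]$. By Bertini's theorem, a general member $G=0$ is smooth outside $o$. We scale $G$ so that $x_0^{N-d}W$ has coefficient $1$.

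In the chart $x_0=1$, the polynomial $G$ is the sum of a germ $f_{d,N}$ and of polynomials in the separate variables $z_{\delta,l}$, of orders $N-\delta$. After a change of each $z_{\delta,l}$, it takes the form~\eqref{global-germ}.

Let $X\subset\PP^{n+1}\times\D$ be given by $G=t\,x_0^N$. Near $(o,0)$ it is the graph of a function, so it is smooth. At the other points of $X_0$, the fibre itself is smooth. Hence, over a small disc, $X$ is smooth and so are the fibres $X_t$ for $t\neq0$. They have degree $n+2$, so their canonical bundle is trivial.

The only singular point of $X_0$ is terminal. Therefore $\kappa=\kappa^{loc}(\tilde f)$. By~\eqref{kappa} and~\eqref{negative}, we have $(-1)^{n+1}\kappa<0$. The proof of Theorem~\ref{th1} is complete.

\subsection{Proof of Theorem 2}\label{general-2}

Suppose that a filling exists. Let $f$ be the germ of $X\to\D$ at a point of $\Sigma$, and let $r$ be the rank of its Hessian. By the splitting lemma, $f$ is the sum of $r$ squares and of a germ of multiplicity at least three in the other $n+1-r$ variables. If $r\leq1$, then facts~(2) and~(4) of Section~\ref{spectrum} give
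\begin{equation}
\lambda_1(f)\leq\frac r2+\frac{n+1-r}3\leq\frac12+\frac n3\leq\frac n2,
\end{equation}
since $n\geq3$. This contradicts Lemma~\ref{leading}. So $r\geq2$ at every singular point, and this case was excluded in Section~\ref{rank-two}. The proof of Theorem~\ref{th2} is complete.

\appendix

\section{Central fibres}

Here we compare the central fibres of a degeneration and of its filling. The argument is the classical one of Matsusaka and Mumford~\cite{mm}, in the analytic setting.

\begin{proposition}\label{special}
Suppose that $n\geq 2$, that $X_0$ has only isolated canonical singularities, and that $X'$ is a birational smooth filling. Then $X'_0$ is projective and birational to $X_0$, and both have trivial canonical bundle.
\end{proposition}

\subsection{Canonical bundles}

Both central fibres are connected and normal, hence integral. By semicontinuity, on each of them the canonical bundle and its inverse have nonzero sections. So both canonical bundles are trivial. Since the singularities of $X_0$ are canonical, every resolution of $X_0$ carries a nonzero holomorphic $n$-form.

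\subsection{A map of total spaces}

Let $Y\subset\PP^r\times\D$ be the pull-back of $X$ under $t=s^b$. It is normal, and $Y_0=X_0$. By the stability theorem of Kodaira and Spencer, the fibres of $\PP^r\times X'\to\D$ carry K\"ahler forms that depend smoothly on $s$. The volume of an $n$-cycle in a fibre depends only on $s$ and on its homology class. Hence every irreducible component of the space of relative $n$-cycles of $Y\times_\D X'$ is proper over $\D$, see~\cite{fu}.

There are countably many components. So one of them contains the graphs of bimeromorphic maps $X'_s\dashrightarrow Y_s$ for uncountably many $s$. This component maps onto $\D$. Its general member is reduced and irreducible, and has degree one over both factors.

Choose a holomorphic disc in this component, centred over $s=0$, whose other points are general. We pull both families back to this disc and keep the notation. The central fibres do not change, and the family of cycles defines a bimeromorphic map $X'\dashrightarrow Y$ over $\D$.

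\subsection{Specialization}

By Hironaka's theorem, there is a sequence of blow-ups with smooth centres $T\to X'$ such that the induced map $T\to Y$ is holomorphic. Since $Y$ is normal, some component of the central fibre of $T$ is bimeromorphic to $X_0$. It cannot be exceptional over $X'$. Indeed, an exceptional divisor is bimeromorphic to a projective bundle with fibres of positive dimension, so it has no holomorphic $n$-forms.

Therefore this component is the strict transform of $X'_0$. Thus $X'_0$ is bimeromorphic to $X_0$. It is K\"ahler and Moishezon, hence projective. This proves Proposition~\ref{special}.

\end{document}
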